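\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{clai}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\AA{\mathbb A}
\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cG{\mathcal G}\def\cP{\mathcal P}\def\cA{\mathcal A}
\def\sfp{\mathsf p}\def\sfq{\mathsf q}\def\sfe{\mathsf e}
\def\eps{\varepsilon}
\def\diag{\operatorname{diag}}\def\Int{\operatorname{int}}

\title[A short construction of aperiodic classes]{A short construction of aperiodic chain recurrence classes of $C^1$-generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Shinohara proved that locally $C^1$-generic diffeomorphisms of any closed $3$-manifold have uncountably many aperiodic classes of four kinds: minimal and expansive, minimal with infinitely many ergodic measures, transitive but not minimal, and uniquely ergodic but not transitive. Their proof spans four papers. We give a self-contained proof. The main step expels finitely many periodic and heteroclinic orbits from a wild class. We first make these orbits extreme points of the class, after which a perturbation in one variable separates them from the rest.
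\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting: aperiodic classes}
Conley's theory splits the recurrent dynamics of a diffeomorphism into chain recurrence classes. For a $C^1$-generic diffeomorphism, the classes that contain a periodic orbit are homoclinic classes \cite{BC}. The others are called \emph{aperiodic}. Bonatti and D\'iaz \cite{BD2} found open sets in which generic diffeomorphisms have aperiodic classes. Their classes are intersections of nested periodic balls, so they are adding machines. Bonatti and Shinohara showed that much more can happen.

\begin{theo}[\cite{BS4}]\label{t.main}
For every closed $3$-manifold $M$ there is a non-empty open set $\cO\subset\mathrm{Diff}^1(M)$ such that each $f$ in a residual subset of $\cO$ has uncountably many aperiodic chain recurrence classes of each of the following kinds:
\begin{enumerate}
\item minimal and expansive;
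\item minimal, with infinitely many ergodic measures;
\item transitive, with at least two minimal sets;
\item uniquely ergodic and not transitive.
\end{enumerate}
\end{theo}

They also described open sets on which this holds. The terms in the next statement are recalled in Section~\ref{ss.ell}.

\begin{theo}[\cite{BS4}]\label{t.ell}
Suppose that the diffeomorphisms in an open set $\cO$ have a transitive partially hyperbolic filtrating Markov partition, containing the continuation of a periodic point whose class has property $(\ell)$. Then the conclusion of Theorem~\ref{t.main} holds on $\cO$.
\end{theo}

\subsection{Presentation of the proof}
We prove both theorems using only the classical facts listed in Section~\ref{ss.classical}. All the classes we construct are conjugate to subshifts, so one construction gives both (1) and (2).

The central problem is to expel a \emph{circuit}, made of finitely many periodic orbits and connections between them, from a wild class. A weak eigenvalue lets us build a repelling barrier in the two-dimensional stable manifold of a periodic point. The barrier must let the chosen connections through and stop the rest of the class, although the class accumulates on these connections at all scales.

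We deal with this before building the barrier. Two slow deformations put the class inside a quadrant $\{u\ge0,\ v>0\}$ of the stable manifold, in such a way that it meets the side $u=0$ only along the chosen connections. The barrier is then a modification of a linear function of $u$ on one short interval. The Markov boxes of the expelled class are explicit rectangles.

\subsection{Earlier work}
The overall scheme is that of Bonatti and Shinohara. Flexible periodic points, and the idea of prescribing a deformation in the orbit torus of a stable manifold, come from \cite{BS1}. Large stable manifolds and the covering of the class by disjoint discs come from \cite{BS2}. The plan of making a circuit affine, expelling it and recovering the hypotheses is that of \cite{BS3}. The three symbolic constructions of Section~\ref{s.symbolic} follow the patterns of \cite{BS4}.

Self-replicating properties go back to \cite{Bo,BCDG}. The production of homotheties along periodic orbits is due to \cite{BDP}, and the realization of paths of cocycles without moving invariant manifolds to \cite{Go}. Blenders and their creation from a weak eigenvalue are due to \cite{BD1,BD3}.

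What is new is the expulsion in Steps 2 and 3 of Section~\ref{s.proof}, together with the diagonal path of Step 1 that it uses. These replace the analysis of Markov iterated function systems by retarded families, wells and obstructions in \cite{BS3}. Working with subshifts also shortens the topological part of \cite{BS4}.

\subsection{Organization of the paper}
Section~\ref{s.prelim} introduces Markov systems and states our one perturbation result, Proposition~\ref{p.main}. Section~\ref{s.symbolic} derives the four kinds of classes from it. Section~\ref{s.tools} contains the local tools, and Section~\ref{s.proof} proves the proposition. Section~\ref{s.end} provides the initial systems and concludes.

\section{Preliminaries}\label{s.prelim}

\subsection{Classical facts}\label{ss.classical}
Perturbations are measured in the $C^1$-topology unless we say otherwise. A compact set is \emph{filtrating} if it is the intersection of a compact set mapped into its interior by $f$ and one mapped into its interior by $f^{-1}$. We use the following results.

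\begin{itemize}
\item \emph{Conley theory} \cite{Co}. The restriction of $f$ to a class is chain transitive. A class has arbitrarily small filtrating neighborhoods, and a class that meets a filtrating set lies in its interior. Being filtrating is $C^0$-robust. Hence, if $q$ is periodic for $f$ and for a $C^0$-close map $g$, its class for $g$ lies in a prescribed neighborhood of its class for $f$. We call this \emph{semicontinuity}.
\item \emph{Hyperbolic sets} \cite[Chapters 6 and 18]{KH}. In a fixed neighborhood of a hyperbolic set, sufficiently fine pseudo-orbits are shadowed as closely as we like by orbits, and periodic ones by periodic orbits. Invariant sets of nearby maps in that neighborhood are hyperbolic with the same index.
\item \emph{Franks' lemma} \cite{Fr}. A small perturbation supported near a given point makes $f$ affine near it, in given charts, with any linear part close to its derivative.
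\item \emph{The disc theorem} \cite[Chapter 8]{Hi}. Two orientation-preserving embeddings of a finite disjoint union of closed balls in a connected oriented manifold of the same dimension $\ge2$ differ by a compactly supported isotopy. In a surface, a closed topological disc has arbitrarily small neighborhoods that are smooth discs.
\end{itemize}

\begin{lemm}\label{l.return}
Let $C$ be a class and $V\subset C$ a non-empty relatively open set. If every point of $\overline V$ has a positive iterate in $V$, then $C=\bigcup_{k\ge0}f^k(V)$.
\end{lemm}
\begin{proof}
By compactness, the points of $\overline V$ enter $V$ within a bounded time $n$. So the forward invariant open set $W=\bigcup_{k\ge0}f^k(V)$ equals $\bigcup_{0\le k<n}f^k(V)$, and $f^n(\overline W)\subset W$. Chain transitivity forces $W=C$.
\end{proof}

\subsection{Markov systems}
A \emph{box} is a subset of $M$ with coordinates $(x,z)\in D\times[-h,h]$, where $D$ is a closed planar disc or rectangle. We call $x=(u,v)$ the horizontal coordinate and $z$ the height. Boxes carry a continuous cone field that contains the vertical direction and no non-zero horizontal vector. A \emph{vertical arc} is an arc tangent to the cones that joins the bottom of a box to its top.

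\begin{defi}
A \emph{Markov system} on an open set $\cO\subset\mathrm{Diff}^1(M)$ is a finite strongly connected directed graph whose vertices are disjoint boxes. Each edge $e\colon B\to B'$ has a time $n_e\ge1$ and a compact set $H_e\subset B$ depending continuously on $f\in\cO$. We require the following.
\begin{itemize}
\item[(M1)] The $H_e$ are disjoint, and $f^{n_e}$ is the first return of $H_e$ to the boxes. It sends cones strictly into cones and expands their vectors uniformly.
\item[(M2)] Each vertical arc of $B$ meets $H_e$ in a subarc, which $f^{n_e}$ maps onto a vertical arc of $B'$ disjoint from the side of $B'$.
\item[(M3)] Let $Y$ be the union of the \emph{pieces} $f^k(H_e)$, $0\le k<n_e$. Its maximal invariant set $\Gamma$ lies in $\Int Y$.
\end{itemize}
\end{defi}

The basic example is a \emph{product model}. Here the $H_e$ are disjoint slabs $D\times I_e$ with $I_e\subset(-h,h)$, and $f^{n_e}$ is their first return. Near $H_e$ this map is the product of an embedding $\tau_e\colon D\to\Int D'$ and an affine map sending $I_e$ onto the full height of $B'$, with slope larger than $2\max(1,\|D\tau_e\|)$ in absolute value. With thin cones, a product model defines a Markov system on a neighborhood of $f$.

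By (M1) the pieces are disjoint, and so are the sets $f^{n_e}(H_e)$. The \emph{itinerary} of a point of $\Gamma$ is the sequence of pieces that it visits. Itineraries belong to the transitive subshift of finite type $X$ defined by the graph. We identify a walk in the graph with the word of pieces that it spells.

By (M1) and (M2), the points of a box that follow a given infinite walk $\omega$ form a compact set $\cP_\omega$ that meets each vertical arc exactly once. This \emph{plaque} is the graph of a continuous function on $D$. In particular, the itinerary map $\Gamma\to X$ is a continuous surjection.

A hyperbolic periodic point $q\in\Gamma$ of stable index two, lying in a box, is \emph{large} if its plaque is contained in $W^s(q)$. By compactness, this is equivalent to $q$ being the only point with its itinerary. It is an open condition on $f$.

Let $q,q'$ be large, with itineraries $\sfq^\infty,\sfq'^\infty$, and let $W$ be a walk joining their boxes. Exactly one point has itinerary $\sfq^\infty W\sfq'^\infty$: it is the intersection of a plaque with the vertical arc of $W^u(q)$ through $q$. This point is a transverse intersection of $W^u(q)$ and $W^s(q')$. So all large points lie in one class.

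\begin{lemm}\label{l.discs}
Let $q$ be large, with return map $F$. The projection of $\Gamma\cap W^s(q)\setminus\{q\}$ to the torus $(W^s(q)\setminus\{q\})/F$ is covered by the interiors of finitely many disjoint closed discs. Given finitely many of its points that lie on unstable manifolds of large points, there is a finer such cover in which the discs containing them are arbitrarily small.
\end{lemm}
\begin{proof}
Let $\cP=\cP_\omega$ be the plaque of $q$. For each walk $W$ with $k$ edges that ends at the box of $q$, the image of $\cP_{W\omega}$ after following $W$ is a closed disc in the interior of $\cP$. These discs are disjoint, and their interiors cover $\Gamma\cap\cP$. When $k$ is the number of edges in the period of $q$, one of them is $F(\cP)$. The others lie in the fundamental annulus $\cP\setminus F(\cP)$ and give the cover. As $k$ grows, the discs containing a given point decrease to the set of points with the same itinerary. For the given points, this set is a singleton.
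\end{proof}

\subsection{Sites and their replication}
\begin{defi}
A \emph{system with sites} is a Markov system with a compact set $U$ and finitely many strongly connected subgraphs $\cG_i$, the \emph{sites}, no two of which share an edge. We require the following.
\begin{itemize}
\item[(S1)] For all $f\in\cO$, the set $U$ is filtrating and contained in $Y$.
\item[(S2)] Each $\cG_i$ contains a closed walk $\sfp_i$ which, for all $f\in\cO$, is the period of a large point $p_i\in U$ with non-real stable eigenvalues.
\item[(S3)] For a dense set of $f\in\cO$, every $W^u(p_i)$ contains a point with itinerary in $\cG_i$ whose $\omega$-limit set is hyperbolic of stable index one.
\end{itemize}
We write $X^i\subset X$ for the subshift of $\cG_i$.
\end{defi}

A \emph{prescription} consists of finitely many indices $j$ and finitely many \emph{links}. Each index has a \emph{parent} site $i(j)$ and a closed walk $W_j$, possibly empty, based at the box of $p_{i(j)}$. A link is a pair $(j,j')$ together with a walk from the box of $p_{i(j)}$ to that of $p_{i(j')}$. Any index must be joined to any other by a chain of links.

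For $K\subset X$, let $K^{[L]}$ be the set of sequences all of whose words of length $L$ occur in $K$. Distances between measures refer to any fixed convex metric for the weak topology.

\begin{prop}\label{p.main}
Fix a system with sites on $\cO$, a prescription, a non-empty open set $\cV\subset\cO$, and numbers $\delta>0$ and $N\ge1$. There is a closed invariant set $K\subset X$ with the following properties.
\begin{itemize}
\item[(a)] $K$ consists of finitely many periodic orbits and finitely many orbits asymptotic to them in both directions. It is the disjoint union of closed invariant sets $K_j$ and of one orbit for each link. The sequences in $K_j$ are concatenations of copies of $W_j$ and edges of $\cG_{i(j)}$.
\item[(b)] The periodic orbits of $K_j$ contain $W_j$ and $\sfp_{i(j)}^N$, and differ from all the $\sfp_i^\infty$. Their measures are $\delta$-close to a single invariant measure on $X^{i(j)}$.
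\item[(c)] Each $K_j$ contains a periodic sequence $\sfq_j^\infty$ such that the orbit of a link $(j,j')$ is $\sfq_j^\infty W\sfq_{j'}^\infty$. Here $W$ is the walk of the link, preceded by copies of $\sfp_{i(j)}$ and followed by copies of $\sfp_{i(j')}$.
\end{itemize}
Moreover, for every $L$ there is a system on a non-empty open subset of $\cV$, with one site for each $j$, such that:
\begin{itemize}
\item[(d)] Each new piece has diameter less than $\delta$ and lies in $U$ and in a single old piece. The resulting map from the new subshift $X'$ to $X$ is injective, and we regard it as an inclusion.
\item[(e)] $K\subset X'\subset K^{[L]}$ and $K_j\subset X'^j\subset K_j^{[L]}$. The closed walk of the new site $j$ is $\sfq_j$. Each link orbit uses one edge outside the new sites, and different links use different edges.
\end{itemize}
\end{prop}

\section{Symbolic principles for the genericity of aperiodic classes}\label{s.symbolic}

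In this section we assume Proposition~\ref{p.main} and prove the following.

\begin{prop}\label{p.generic}
If $\cO$ carries a system with a site, then the conclusion of Theorem~\ref{t.main} holds on $\cO$.
\end{prop}

\subsection{Nested systems}
Apply Proposition~\ref{p.main} repeatedly, with $\delta\le1/n$ and $N\ge n$ at the $n$-th stage. We obtain nested subshifts $X_n\subset X_1$, with sites $X_n^i$. Suppose that $f$ belongs to all the corresponding open sets. Put
\[
\Lambda=\bigcap_n\Gamma_n,\qquad X_\infty=\bigcap_nX_n.
\]

The itinerary map $\Lambda\to X_\infty$ is onto by compactness. It is injective by (d), because two points with the same itinerary lie in the same piece at every level. A decreasing intersection of transitive subshifts is chain transitive, so $\Lambda$ lies in one class. This class meets each filtrating set $U_n$, hence lies in each $\Gamma_n$. Thus \emph{$\Lambda$ is a chain recurrence class conjugate to $X_\infty$}. In particular it is expansive.

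For large $L$, by (b) and (e), every sequence of $X'$ contains one of the words $\sfp_i^N$, and no $\sfp_i^\infty$ belongs to $X'$. So $X'$ has no point of period less than $N$, and $\Lambda$ is aperiodic. Also, there is $N'$ such that no $\sfp_i^{N'}$ occurs in $X'$. Apply the proposition once more to the old system, with $N'$, inside the new open set. This gives a second subshift $X''$, disjoint from $X'$.

Now fix a \emph{rule} which chooses, at each stage, a prescription, an upper bound for $\delta$ and, once $K$ is known, a lower bound for $L$. Take a maximal family of disjoint open subsets of $\cO$, each carrying two new systems that obey the rule and have disjoint subshifts. Its union is dense, since $\cV$ is arbitrary. Repeat this with each new system.

Every finite binary word then determines a family of disjoint open sets with dense union. For $f$ in the intersection of these countably many unions, each infinite binary word determines a nested sequence of systems. Different words give disjoint classes. So a generic $f\in\cO$ has uncountably many aperiodic classes obeying the rule. It remains to give three rules.

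\subsection{Minimal classes with infinitely many ergodic measures}
At stage $n$ we have $n$ sites. Prescribe $n+1$ sites with parents $1,\dots,n,n$, linked in a cycle. Let every $W_j$ contain all words of length $n$ of $X_n$. For large $L$, every sequence of $X_{n+1}$ contains some $W_j$. Hence every sequence of $X_\infty$ contains all words of $X_\infty$, and $X_\infty$ is minimal.

At stage $n$, choose disjoint clopen sets $\cA_n^i\supset X_n^i$ in $X_1$, for $i\le n$. We maintain the following condition: for $i\le n\le m$, every invariant measure on $X_m^i$ gives mass greater than $2/3$ to $\cA_n^i$. At stage $m$ these are finitely many open convex conditions on a compact set of measures. By (b) and (e), they pass to $X_{m+1}^i$ when $\delta$ is small and $L$ is large.

Letting $m\to\infty$, we find for each $i\le n$ an invariant measure on $X_\infty$ giving mass at least $2/3$ to $\cA_n^i$. Some ergodic component does the same. The sets $\cA_n^i$ are disjoint, so there are at least $n$ ergodic measures, for every $n$. This gives (1) and (2).

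\subsection{Transitive classes with two minimal sets}
Prescribe two sites with empty $W_j$, and a link in each direction. After the first stage, let site $j$ have parent $j$. Then $X_{n+1}^j\subset X_n^j$ for large $L$. So $X_\infty$ contains two disjoint non-empty compact invariant sets, and hence two minimal sets.

Let the walk $W_n^*$ of the first link contain $W_{n-1}^*$, and run twice through all words of length $n$ of $X_n$. This is possible because $W_{n-1}^*$ occurs in $X_n$, by (c) and (e). Each $W_n^*$ then occurs in all later subshifts, hence in $X_\infty$. Any two words of $X_\infty$ occur in some $W_n^*$ in both orders, so $X_\infty$ is transitive. This gives (3).

\subsection{Uniquely ergodic classes that are not transitive}
Always prescribe one site with empty $W_j$, and two links. The first application gives two edges $e_1,e_2$ outside the site, one for each link. We maintain two conditions. The site subshift uses neither $e_1$ nor $e_2$. The orbit of the $k$-th link uses $e_k$ and does not use the other edge. To pass to the next stage, prescribe as the two walks the middle parts of the two previous link orbits, and use (a), (c) and (e).

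Both edges occur in $X_\infty$, by compactness. No sequence of $K$ uses both. So for large $L$ they never occur within distance $n$ of each other in $X_{n+1}$. Hence no sequence of $X_\infty$ uses both, and $X_\infty$ has no dense orbit.

The invariant measures on $K$ are convex combinations of its periodic measures. By (b) and (e), for large $L$ all invariant measures on $X_{n+1}$ are $2\delta$-close to a single measure. As $\delta\to0$, we conclude that $X_\infty$ is uniquely ergodic. This gives (4) and proves Proposition~\ref{p.generic}.

\section{Local perturbation tools}\label{s.tools}

\subsection{Affine circuits}
A \emph{circuit} in a Markov system is a finite set of hyperbolic periodic orbits in $\Gamma$, each with a base point, together with finitely many \emph{connections}. These are non-periodic orbits in $\Gamma$ asymptotic to the periodic orbits in both directions. Each base point has a dominating real eigenvalue $\mu$, whose eigenline lies in the cone. We require the connections to leave along the corresponding strong unstable curves.

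The circuit is in \emph{product form} if there are coordinates $(x,z)$ at the base points with two properties. The return maps are $(x,z)\mapsto(Ax,\mu z)$ with $A$ linear. Each connection $w$ is described, near a point $(0,z_w)$, by a \emph{transition}
\[
(x,z)\longmapsto(\tau_w(x),\,c_w(z-z_w))
\]
to the coordinates at its target, with $\tau_w$ smooth. The circuit is \emph{affine} if the $\tau_w$ are affine.

\begin{lemm}\label{l.affine}
An arbitrarily small perturbation makes a circuit affine without changing its itineraries.
\end{lemm}
\begin{proof}
Make $f$ linear near the periodic orbits. The invariant manifolds move only slightly, so a small perturbation near one point of each connection restores it. Take the eigenline of $\mu$ as the vertical axis and the complementary invariant plane as the horizontal plane.

Along a connection, the forward images of the vertical line stay in the cones and converge to the vertical direction. The backward images of the horizontal plane stay outside the cones and converge to the horizontal direction. Small changes of the derivative, at one point far in the future and one far in the past, make these images exactly vertical and horizontal. Finally, make $f$ affine near the finitely many points in between.
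\end{proof}

\subsection{Planar perturbations}
Consider a circuit in product form whose base points are large, with $\|A\|<1$ and $\mu>1$. By \emph{charts} we mean small disjoint boxes $D\times[-h,h]$ at the base points, with $D$ round, that have the following properties.
\begin{itemize}
\item The return formula holds near $D\times[-h/\mu,h/\mu]$, and this slab meets no chart before it returns.
\item The connections leaving the chart have disjoint \emph{exit intervals} $I_w\subset\{h/\mu<|z|<h\}$. The transition maps a neighborhood of $\{0\}\times I_w$ onto a neighborhood of the full vertical segment over $x_w=\tau_w(0)$ in the target chart.
\item $x_w$ is interior to the fundamental annulus $\AA=\overline{D\setminus AD}$ of that chart.
\end{itemize}
Arbitrarily small charts exist: compose the transitions with returns at both ends and take the heights small.

A \emph{planar perturbation} changes the return to $(G(x),\mu z)$ near the slab $|z|\le h/\mu$, where $G=A$ outside a tiny disc, and leaves the transitions unchanged. Its support lies near the orbit segment of the vertical axis of this slab during one period. A function $t\colon\RR^2\to[0,1]$ is \emph{$\eta$-slow} if it is smooth, equals $1$ near $0$, vanishes for $|x|\ge\eta$, and satisfies $|x|\,|\nabla t|\le\eta$. Suitable functions of $\log|x|$ are $\eta$-slow, for any $\eta>0$.

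Suppose that $q=q_0,\dots,q_{k-1}$ are points of the orbit of a base point, listed in order, that lie in one fixed coordinate domain. Suppose also that the passage from each to the next is an affine product map with horizontal linear part $A_j$. An \emph{$\eps$-path} is a path of matrices
\[
M_t=A_{k-1}Z_{k-1}(t)\cdots A_0Z_0(t),\qquad Z_j(0)=I,\quad\|Z_j(t)-I\|\le\eps,
\]
with smooth $Z_j$. Below, the constants in $O(\eps)$ depend only on $f$ and the fixed coordinates.

\begin{lemm}\label{l.planar}
Planar perturbations can achieve the following.
\begin{itemize}
\item[(i)] Replace $G$ by $G\circ\zeta$, at cost $O(\eps)$. Here $\zeta$ is supported near $0$, satisfies $\|D\zeta-I\|\le\eps$, and is sufficiently $C^0$-close to the identity.
\item[(ii)] For an $\eps$-path and a sufficiently slow $t$, replace $A$ by $G(x)=M_{t(x)}x$, at cost $O(\eps)$. The new map is again affine near the $q_j$.
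\item[(iii)] Suppose $A=\lambda I$. Let $\varphi_t$ be an isotopy from the identity of the torus $(\RR^2\setminus\{0\})/\lambda$, lifted to $\RR^2\setminus\{0\}$. At arbitrarily small cost, replace $A$ by a map $G$ equal to $\lambda I$ near $0$ such that $G^k(x)=\lambda^k\varphi_1(x)$ for $x\in\AA$ and large $k$. If the isotopy is supported in a sector, then $G$ preserves that sector.
\end{itemize}
\end{lemm}
\begin{proof}
(i) Precompose $f$ with $(x,z)\mapsto(x+\chi(z)(\zeta(x)-x),z)$. Here $\chi=1$ near $[-h/\mu,h/\mu]$, and $\chi$ vanishes before the exit intervals. The term containing $\chi'$ is as small as we like.

(ii) Put $L_j(t)=A_{j-1}Z_{j-1}(t)\cdots A_0Z_0(t)$ and $k_j(x)=L_j(t(x))x$. Then $Dk_j=L_j(t(x))+O(\eta)$, so for small $\eta$ the proper map $k_j$ is a diffeomorphism. Define $\zeta_j$ by $\zeta_j(k_j(x))=Z_j(t(x))k_j(x)$. Its derivative is $Z_j+O(\eta)$, and its support shrinks with $\eta$. Insert $\zeta_j$ at $q_j$ as in (i). The horizontal return becomes exactly $M_{t(x)}x$.

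(iii) Put $\Phi(x)=\varphi_{t(x)}(x)$ and $\tilde\Phi(x)=\lambda^{-1}\Phi(\lambda x)=\varphi_{t(\lambda x)}(x)$. Since $\varphi_t$ commutes with $\lambda I$, all estimates reduce to the compact torus. Since $|t(\lambda x)-t(x)|=O(\eta)$, both $D\Phi(x)$ and $D\tilde\Phi(x)$ equal $D\varphi_{t(x)}(x)+O(\eta)$. So $\Phi$ is a proper local diffeomorphism of $\RR^2\setminus\{0\}$ equal to the identity far from $0$, hence a diffeomorphism. Take
\[
G=\Phi\circ\lambda I\circ\Phi^{-1}=\lambda\,\tilde\Phi\circ\Phi^{-1}.
\]
The map $\zeta=\tilde\Phi\circ\Phi^{-1}$ is the identity near $0$ and outside a small disc, and $D\zeta=I+O(\eta)$. Apply (i).
\end{proof}

\begin{rema}\label{r.persist}
Planar perturbations with small support are $C^0$-small, so semicontinuity applies to them. Suppose that $G$ is a linear contraction near $0$ and that all its orbits tend to $0$. Then the circuit persists, in product form in smaller charts, with the same itineraries.

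Its base points also remain large, with the same plaques. Indeed, in small charts the vertical axes contain no point of the forward orbit of such a plaque, apart from the periodic points. So that forward orbit meets the supports only in the local horizontal discs. There the perturbation changes neither itineraries nor convergence to the periodic orbit.
\end{rema}

\subsection{A blender}
\begin{lemm}\label{l.blender}
Consider a product model for $f$, a subgraph $\cG$, and a large point $p$ with itinerary in $\cG$. Suppose that the disc of some box contains $\Pi=[-1,1]^2$, in suitable affine coordinates, and that the following hold.
\begin{itemize}
\item Two closed walks in $\cG$ based at this box have horizontal maps that are $1/100$-close in $C^1$, on $\Pi$, to $(u,v)\mapsto(\frac32(u\mp\frac12),0)$.
\item Some walk in $\cG$ sends the horizontal position of $p$ into $\Int\Pi$.
\end{itemize}
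Then, for every $g$ near $f$, the manifold $W^u(p_g)$ contains a point with itinerary in $\cG$ whose $\omega$-limit set is hyperbolic of stable index one.
\end{lemm}
\begin{proof}
Fix a cone so thin that $u$ varies by less than $1/100$ along any arc in the box tangent to it. For $g$ near $f$, both walks preserve this cone. Call an arc \emph{good} if it is tangent to the cone and crosses $\Pi\times[-h,h]$ from bottom to top. The second hypothesis gives a good arc in $W^u(p_g)$.

Every good arc has a subarc that one of the two walks maps onto a good arc. Use the upper sign if $u\ge0$ somewhere on the arc, and the lower sign otherwise. Nested subarcs give a point $y\in W^u(p_g)$ that returns to $\Pi\times[-h,h]$ along these walks forever.

For $f$, the orbits that return in this way in both time directions form a hyperbolic set of stable index one. Indeed, the derivatives of the returns are block diagonal, with a horizontal block close to $\diag(\frac32,0)$ and an expanding vertical block. For $g$ near $f$, the set $\omega(y)$ lies near this set, so it is hyperbolic with the same index.
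\end{proof}

\section{Proof of Proposition~\ref{p.main}}\label{s.proof}

We keep the letter $f$ for all the successive perturbations.

\subsection*{Step 1: Preparation}

\subsubsection*{An affine cycle in each site}
Choose $f\in\cV$ as in (S3). Fix a site, drop its index, and let $y\in W^u(p)$ be the point given by (S3). Since $p\notin\omega(y)$, the point $y$ is isolated in the closure of its orbit. Close up its forward orbit at a very close return and apply shadowing. We get a periodic point $s$ of stable index one, and a point of $W^s(s)$ very near $y$ whose forward orbit stays near the closure of that of $y$. A small perturbation near $y$ creates a connection from $p$ to $s$ with itinerary in the site.

The strong unstable curve of $s$ contains a vertical arc, and $p$ is large. So there is also a connection from $s$ to $p$ with itinerary in the site. Do this for every site. Add the connections between the $p_i$ that follow the prescribed walks, and make the whole circuit affine by Lemma~\ref{l.affine}. Fix $\eps>0$ so small that the $O(\eps)$-perturbations below stay in $\cV$, and put $\sigma=1+\eps$.

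We may assume that the horizontal return is $\rho R$ at $p$, with $\rho<1$ and $R$ a rotation, and $\diag(\beta,\alpha)$ at $s$, with $|\alpha|<1<|\beta|$. Take a small box $D\times[-h,h]$ at each $p$. Add copies of the words $\sfp_i$ at both ends of the prescribed walks. Each of them is then non-empty and is followed by an affine product map, from a slab over the whole of $D$ onto the full height of the box at its end.

For large even $n$, let $\sfe_n$ be the walk that goes from $p$ to $s$, turns $n$ times around $s$, and comes back. It is followed in the same way from a slab over a disc of radius $\mathrm{const}\cdot\beta^{-n}$. Its horizontal linear part is $T_2\diag(\beta^n,\alpha^n)T_1$, with $T_1,T_2$ independent of $n$.

\subsubsection*{The new circuit}
Fix a small $c_0>0$. Let $m$ be the least integer such that $c:=\rho^{2m}\beta^n\le c_0$, so that $c>\rho^2c_0$. For an index $j$ whose parent is our site, consider the primitive word
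\[
\sfq=\sfp^{2m}\,\sfe_n\,\sfp^{2m}\,\sfe_n\,W_jW_j.
\]
Since $p$ is large, there is $m_0$, independent of $n$, such that every point with itinerary $\sfq^\infty$ is in the small box at $p$ after the first $m_0$ copies of $\sfp$. If $c_0$ is small, the affine formulas apply to the whole horizontal disc during a full period from that moment. They contract the disc into itself and expand heights. So they have a fixed point $q$, and the horizontal disc through $q$ lies in its plaque.

A plaque meets each vertical segment at most once. Hence any point with the same itinerary lies in this disc once in every period, and so it equals $q$. Thus $q$ is large. Every ingredient of $\sfq$ occurs an even number of times, so its vertical multiplier $\mu$ is positive. It tends to infinity with $n$.

For each $j$, use two values of $n$ to get two such points $q_j,q_j'$, all the values being distinct. Take one connection from $q_j$ to $q_j'$, one from $q_j'$ to $q_j$, and two from $q_j'$ to itself. For each link $(j,j')$, take one connection from $q_j$ to $q_{j'}$. We give them itineraries $\sfq^\infty\sfp^tW\sfq'^\infty$, where $W$ is the walk of the link or is empty, and the integers $t\ge1$ are chosen to make the orbits distinct. The same formulas apply along these orbits, so the new circuit is affine. It lies in the class of the $p_i$, hence in $\Int U$.

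Let $K$ be the set of its itineraries. Let $K_j$ correspond to $q_j$, $q_j'$ and their four connections. Then (a) and (c) hold. As $n\to\infty$, the ratio $m/n$ converges, so the measure of $\sfq^\infty$ converges to a fixed convex combination of the measures of the itineraries of $p$ and $s$. Hence (b) holds for large $n$.

\subsubsection*{Two paths of matrices}
Move the base point of $q$ to the middle of the first run $\sfp^{2m}$, and use the coordinates of $p$ there. Put $\kappa=(\alpha/\beta)^n$ and $P=\diag(1,\kappa)$. The horizontal return is
\[
A=c^2\,Q_3PQ_2PQ_1,\qquad Q_1=T_1R^m,\quad Q_2=T_1R^{2m}T_2,\quad Q_3=R^mT^2T_2,
\]
where $T$ is the horizontal linear part for $W_j$. Choose the coordinates at $s$ so that $\det T_1>0$. If $\det T_2<0$, replace $Q_2,Q_3$ by $JQ_2,Q_3J$, where $J=\diag(1,-1)$. This does not change $A$. The $Q_k$ now lie in a compact subset of $\mathrm{GL}^+(2,\RR)$ that does not depend on $n$ or $c_0$.

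By polar decomposition, a path of bounded length in $\mathrm{GL}^+(2,\RR)$ starting at $I$ is a product of $m$ paths that are $O(1/m)$-close to $I$. These factors can be moved past powers of $\rho R$ without changing their distance to $I$. Inserting them in the runs of $\sfp$, we can move $(Q_1,Q_2,Q_3)$ along any path of bounded length. For large $n$, the resulting return matrices form an $\eps$-path.

Write $R_\gamma$ for the rotation by $\gamma$. The \emph{first path} moves the triple to $(R_{-\pi/4},R_{\pi/2},R_{-\pi/4})$. Since $PR_{\pi/2}P=\kappa R_{\pi/2}$, it ends at $\lambda I$ with $\lambda=c^2\kappa$. Its matrices have norm less than $1$ if $c_0$ is small.

For the \emph{second path}, let $\gamma$ decrease from $\pi/2$ to $0$. In complex notation, $PR_\gamma P$ is the map $x\mapsto a_\gamma x+b_\gamma\bar x$, where
\[
a_\gamma=\tfrac{1+\kappa^2}2\cos\gamma+i\kappa\sin\gamma,\qquad b_\gamma=\tfrac{1-\kappa^2}2\cos\gamma.
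\]
The angle $\phi=\arg a_\gamma$ decreases from $\pi/2$ to $0$. The triple $(R_{-\phi/2},R_\gamma,R_{-\phi/2})$ gives the return $c^2\diag(|a_\gamma|+b_\gamma,|a_\gamma|-b_\gamma)$, which ends at $c^2\diag(1,\kappa^2)$. Finally, multiply by a scalar that grows to the bounded value $1/(\sigma c^2)$. Thus the second path goes from $\lambda I$ to
\[
\diag(1/\sigma,\nu),\qquad\nu=\kappa^2/\sigma,
\]
through positive \emph{diagonal} matrices with entries at most $1/\sigma$. The number $n_0$ of connections is fixed by the prescription. We take every $n$ so large that
\begin{equation}\label{e.nu}
\nu<11^{-(n_0+1)}.
\end{equation}

Realize the first path at every base point by Lemma~\ref{l.planar}(ii). In smaller charts, the horizontal returns are now homotheties. The second path remains available as an $O(\eps)$-path.

\subsection*{Step 2: Exposure}
From now on, $C$ denotes the class that contains the circuit, for the current map. It lies in $U$, hence in $\Gamma$.

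\begin{lemm}\label{l.expose}
After arbitrarily small planar perturbations, there are arbitrarily small charts in which the returns are the same homotheties and the following hold.
\begin{itemize}
\item[(i)] Each $x_w$ lies on the positive $v$-axis. The first coordinate of $\tau_w(u,v)$ is $a_w(u+v)$, with $0<a_w<1$.
\item[(ii)] Every point of $C$ in $\AA\times[-h,h]$ satisfies either $u,v>0$, or $x=x_w$ for some $w$.
\end{itemize}
\end{lemm}
\begin{proof}
Identify the torus of Lemma~\ref{l.discs} with $(\RR^2\setminus\{0\})/\lambda$. The half-plane $S=\{u+v>0\}$ projects to an open annulus $S/\lambda$. We apply Lemma~\ref{l.planar}(iii) twice, each time at all base points.

First choose an isotopy that carries the discs of Lemma~\ref{l.discs} into $S/\lambda$. The perturbation leaves the plaque unchanged. The discs are cut out of the plaque by images of the sets $H_e$, so outside the support the new discs lie as near the old ones as we like. Hence, in a smaller chart, the discs of the new map lie in $S/\lambda$. By compactness, if its height $h$ is small,
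\begin{equation}\label{e.half}
C\cap(\AA\times[-h,h])\subset S\times[-h,h].
\end{equation}

Next refine the cover so that each $x_w$ has a disc $\Delta_w$ of its own, contained in $\AA$ and in the range of $\tau_w$. Enlarge all the discs slightly to make them smooth. By compactness there is $h_1<h$ such that
\begin{equation}\label{e.cover}
C\cap(\AA\times[-h_1,h_1])\ \text{projects into the interiors of the discs.}
\end{equation}
The disc theorem gives an isotopy supported in $S/\lambda$ such that $\varphi_1$ sends the discs other than the $\Delta_w$ into the open quadrant $\{u,v>0\}$, and
\[
\varphi_1\circ\tau_w(u,v)=(0,b_w)+d_w\,(u+v,\pm(u-v))\quad\text{on }\tau_w^{-1}(\Delta_w).
\]
Here the $b_w>0$ are distinct in the torus, $d_w>0$ is tiny, and the sign is dictated by orientation. Realize this isotopy with a support so small that \eqref{e.half} and \eqref{e.cover} persist, by semicontinuity.

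The new $G$ preserves $S$, and every $x\ne0$ in the chart has a backward $G$-iterate in $\AA$. So \eqref{e.half} shows that all points of $C$ in the chart have $x\in S\cup\{0\}$. A point of $C$ in $\Delta_w\times[-h_1,h_1]$ comes from a transition, so its horizontal coordinate is $\tau_w(x)$ with $x\in S\cup\{0\}$. Therefore $\varphi_1$ sends it to the open quadrant or to $(0,b_w)$.

Together with \eqref{e.cover}, this proves (ii) in all sufficiently small charts. The transitions in those charts are the maps $\varphi_1\circ\tau_w$ composed with homotheties, which gives (i).
\end{proof}

\subsection*{Step 3: Expulsion}
Fix charts as in Lemma~\ref{l.expose}. Take them so small that the tubes they generate along the circuit lie in $U$ and have slices of diameter less than $\delta$, each contained in one old piece. Choose open neighborhoods $\Omega_w\subset\{v>0\}$ of the $x_w$, inside the ranges of the $\tau_w$. For some $d>0$ we have
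\begin{equation}\label{e.enter}
C\cap(\AA\times[-h,h])\subset\Big(\{u>d,\ v>0\}\cup\bigcup_w\Omega_w\Big)\times[-h,h].
\end{equation}
We make three planar perturbations, all supported in a disc so small that \eqref{e.enter} persists.

\subsubsection*{The weak direction}
Realize the second path. Now $G=\diag(1/\sigma,\nu)$ on a square $[-r,r]^2$. The map $G$ preserves both axes, so the connections enter this square along the positive $v$-axis. Choose $r$ so that none has a point with $v=r$.

\subsubsection*{Equal coefficients}
Put $r_0=\nu^kr$, with the same large $k$ in all charts. Let $(0,v_w)$ be the first point of $w$ with $v<r_0$. The transition continued up to this point has the form
\begin{equation}\label{e.trans}
(u,v)\longmapsto\big(a_w(x)(u+v),\ v_w+O(|x|)\big),
\end{equation}
with $a_w$ smooth and positive. The ratios of the numbers $a_w(0)$ do not depend on $k$. Each connection has $k$ points with $r_0<v<r$. Near each of them, Lemma~\ref{l.planar}(i) lets us multiply $u$ by any factor in $[1-\eps,1]$, using a map $(u,v)\mapsto(m(x)u,v)$ with $0<m\le1$. For large $k$ we can thus arrange that all the $a_w(0)$ equal one number $a<1/10$.

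\subsubsection*{The barrier}
Consider the $n_0$ sequences $(\nu^kv_w)_{k\ge0}$, each with the value of $\nu$ at the target of $w$. By \eqref{e.nu}, each has at most one term in any interval $[t,11^{n_0+1}t]$. So there are arbitrarily small $\theta>0$ such that
\begin{equation}\label{e.gap}
\text{no number $\nu^kv_w$ lies in $[\theta/2,5\theta]$.}
\end{equation}
For such a $\theta$, choose a diffeomorphism $\psi$ of $\RR$ with $\psi'=1+O(\eps)$ and
\[
\psi(u)=u/\sigma\ \text{ outside }[2a\theta,5\theta],\qquad\psi(u)=\sigma u\ \text{ on }[3a\theta,4\theta].
\]
By Lemma~\ref{l.planar}(i), for small $\theta$ we can make $G(u,v)=(\psi(u),\nu v)$ on $[-r,r]\times[-r_0,r_0]$. We cut off this change just above $|v|=r_0$, where no connection has a point, so \eqref{e.trans} is unaffected.

The final $G$ has the form $(m_1(x)u,m_2(x)v)$ with $m_1,m_2>0$. We have $m_2\le1/\sigma$ everywhere, and $m_1\le1/\sigma$ where $u\le0$.

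\subsubsection*{The new boxes}
In each chart put
\[
B=[-2a\theta,2a\theta]\times[-\theta,\theta]\times[-h,h].
\]
The return $(u/\sigma,\nu v,\mu z)$ defines a loop at $B$. Each connection $w$ defines an edge: follow \eqref{e.trans}, and then return until $v<\theta$. On $B$ we have $|u+v|\le1.2\,\theta$. So for small $\theta$ the image has $|u|<1.5\,a\theta$. By \eqref{e.gap} it has $0<v<0.6\,\theta$, while the earlier returns have $v>4\theta$. The horizontal derivative of this edge stays bounded as $\theta\to0$, and its vertical expansion tends to infinity. We have obtained a product model with a strongly connected graph. Let $Y'$ be the union of its pieces.

We show in three claims that $C\subset Y'$ when $\theta$ is small.

\begin{clai}\label{c.quad}
Every point of $C$ in a chart has $u\ge0$ and $v\ge0$.
\end{clai}
\begin{proof}
A point with $v<0$ has a backward iterate over $\AA$ with $v<0$, which contradicts \eqref{e.enter}. Suppose that the minimum of $u$ over the points of $C$ in all the charts is $-d'<0$. Backward returns make a negative $u$ more negative, so the minimum is attained over $\AA$. By \eqref{e.enter}, it is attained over some $\Omega_w$. That point comes, by a transition, from a point of $C$ with $a_w(u+v)=-d'$, where $a_w<1$ is the constant of Lemma~\ref{l.expose}. As $v\ge0$, this point has $u<-d'$, a contradiction.
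\end{proof}

\begin{clai}\label{c.back}
Every orbit of $C$ is a concatenation of returns and transitions. Each of its transitions starts at a point with $u,v<4\theta$.
\end{clai}
\begin{proof}
Let $V$ be the set of points of $C$ in the charts with $|u|,|v|<4\theta$ and $|z|<h$. We follow a point of $\overline V$ backwards. For $0\le u\le4\theta$ we have $0\le\psi^{-1}(u)\le\max(u/\sigma,3a\theta)$. If $v=0$, the previous return is therefore in $V$.

If $v>0$, go back until $\nu r_0<v\le r_0$. The number of steps tends to infinity as $\theta\to0$, so by then $u\le3a\theta$. A bounded number of further steps leads to a point over $\AA$ with $u=O(\theta)$. By \eqref{e.enter}, it lies over some $\Omega_w$, so it comes from the transition $w$.

The starting point $x=(u,v)$ of that transition satisfies $u+v=O(\theta)$. By Claim~\ref{c.quad}, $|x|=O(\theta)$. Hence \eqref{e.trans} applies and gives
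\[
a(1+O(\theta))(u+v)\le3a\theta.
\]
Using Claim~\ref{c.quad} again, we see that this starting point lies in $V$.

So every point of $\overline V$ has a negative iterate in $V$. By Lemma~\ref{l.return} applied to $f^{-1}$, every orbit of $C$ visits $V$ at arbitrarily large times. It is thus a concatenation of the segments just described.
\end{proof}

\begin{clai}
$C\subset Y'$.
\end{clai}
\begin{proof}
By Claim~\ref{c.back}, a point of $C$ in a new box continues with a return or with a transition. In the second case, it cannot leave the next chart before $v<4\theta$. By \eqref{e.gap}, this is exactly when it completes the new edge. So in both cases the point follows a new edge and lands in a new box. It lands in the interior, because it then continues in the same way. Apply Lemma~\ref{l.return} to the points of $C$ in the interiors of the new boxes.
\end{proof}

By (M3) we have $C\subset\Int Y'$. Choose a filtrating neighborhood $U'\subset\Int Y'$ of $C$.

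\subsection*{Step 4: Recovery}
The remaining perturbations are as $C^0$-small as we like. They preserve the product model and the set $U'$. The new site $j$ consists of the boxes at $q_j$ and $q_j'$, their two loops, and the four connections of $K_j$.

At $q_j$, realize the second path backwards in a tiny disc, and then add a small rotation near $0$. All orbits of the new $G$ in the box tend to $0$. So $q_j$ is large in the new model and has non-real stable eigenvalues. This gives (S2).

At $q_j'$, let $w_\pm$ be the two connections from $q_j'$ to itself. The first coordinates of the corresponding edges have the form $a_\pm(x)(u+v)$, with $a_\pm$ smooth and $0<a_\pm(0)<1$. Fix $u_0\ll a\theta$. Translations near the two slabs, of cost $O(u_0)$, change these coordinates to $\tilde a_\pm(x)(u+v\mp u_0/2)$, where $\tilde a_\pm$ is a translate of $a_\pm$. For any $\sigma_0\in(1,\sigma]$, Lemma~\ref{l.planar}(i) lets us also make
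\[
G(u,v)=(\sigma_0u,\nu v)\qquad\text{for }|u|\le3u_0,\ |v|\le0.6\,\theta,
\]
at cost $O(\eps)$. Let $\sigma_0\to1$, and choose $k_\pm\to\infty$ with $\sigma_0^{k_\pm}a_\pm(0)\to3/2$. Consider the closed walks formed by $w_\pm$ followed by $k_\pm$ loops, in the coordinates $(u/u_0,v/u_0^2)$. On $[-1,1]^2$, their horizontal maps converge in $C^1$ to maps within $O(u_0)$ of
\[
(u,v)\longmapsto(\tfrac32(u\mp\tfrac12),0).
\]
The connection from $q_j$ to $q_j'$ lands on $u=0$, so after enough loops it enters the interior of this square. Lemma~\ref{l.blender} gives (S3). We now have a system with sites on a neighborhood of $f$ in $\cV$.

It remains to check (d) and (e). The first assertion of (d) follows from the choice of charts. The loop at a periodic point spells its period. The edge of a connection spells the middle part of its itinerary, followed by a number of periods of its target that tends to infinity as $\theta\to0$. This gives (e) for any $L$.

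Distinct points of the circuit of Step 1 have distinct itineraries, because its periodic points are large. The itinerary of the exit point of a connection $w$ is isolated in $K$, so a finite word distinguishes it from all other points of $K$. For small $\theta$, this word occurs in the old itinerary of a new orbit exactly where the edge $w$ starts. The old itinerary therefore determines when each of these edges is used. If none is used, it determines the periodic orbit and its phase. Hence it determines the new itinerary, which completes (d) and the proof of Proposition~\ref{p.main}.\qed

\section{The initial systems}\label{s.end}

\subsection{Proof of Theorem~\ref{t.main}}
By Proposition~\ref{p.generic}, it suffices to construct one system with a site. Let $D=[-4,4]^2$ and $x_0=(3,3)$. Consider the four orientation-preserving embeddings of $D$ in its interior given by
\[
x\mapsto x_0+\tfrac1{100}R_{\pi/2}(x-x_0),\qquad x\mapsto10^{-4}x,\qquad(u,v)\mapsto\big(\psi_\pm(u),\,10^{-4}v\pm\tfrac1{200}\big).
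\]
Here $\psi_\pm\colon[-4,4]\to(-4,4)$ are increasing embeddings equal to $\frac32(u\mp\frac12)$ on $[-1,1]$. The four images are disjoint. Add three orientation-reversing embeddings so that all seven images are disjoint.

As in Smale's horseshoe, embed $D\times[-2,2]$ in its own interior, preserving orientation, as follows. Seven thin slabs in $|z|<1$ are mapped by product maps onto the vertical tubes of height $[-1,1]$ over these images. The tubes are traversed alternately upwards and downwards, the three extra ones being downwards. The rest of $D\times[-2,2]$ is mapped into $|z|>1$. Place this in a coordinate ball of $M$, and extend it to a diffeomorphism by the disc theorem.

We obtain a product model with the single box $D\times[-1,1]$. The first edge has a large fixed point $p$ with non-real stable eigenvalues. Both $D\times[-2,2]$ and its part $|z|\ge1$ are mapped into their interiors. So the class of $p$ lies in $\Gamma$, and it has a filtrating neighborhood $U\subset\Int Y$. By Lemma~\ref{l.blender}, the four upward edges form a site.\qed

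\subsection{Proof of Theorem~\ref{t.ell}}\label{ss.ell}
A partially hyperbolic filtrating Markov partition \cite[Section 2]{BS2} is a filtrating set made of disjoint boxes $R_i$, with a strictly invariant expanded vertical cone field. Each component of $f(R_i)\cap R_j$ is a vertical tube disjoint from the side of $R_j$, and its preimage is a horizontal slab of $R_i$. The partition is transitive if the graph having these components as edges is strongly connected. Locally in $f$, it is then a Markov system with all $n_e=1$.

Property $(\ell)$ consists of three conditions. The point $p$ is large. It is homoclinically related to a point $p_1$ with non-real stable eigenvalues. It belongs to a transitive hyperbolic set $\Sigma_2$ that forms a robust cycle with a hyperbolic set $\Sigma_1$ of stable index one: for all nearby maps, the unstable set of each meets the stable set of the other.

By Proposition~\ref{p.generic}, it suffices to show that every non-empty open subset of $\cO$ contains a non-empty open set on which the whole graph is a site.

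Make affine a circuit consisting of $p$, $p_1$ and one connection in each direction. Let $\sfe$ be a walk that goes from $p_1$ to $p$, stays near $p$ for a long fixed time, and comes back. For large even $m$, the argument of Step 1 shows that $\sfe\,\sfe\,\sfp_1^m$ is the period of a large point $q$. Its horizontal return is $\rho^mQ$, where $\rho<1$ and $Q$ lies in a fixed compact subset of $\mathrm{GL}^+(2,\RR)$.

Inserting matrices in the run $\sfp_1^m$ gives an $O(1/m)$-path of contractions ending at $\rho^mR_{\pi/2}$. Realize it by Lemma~\ref{l.planar}(ii). By Remark~\ref{r.persist}, the point $q$ is now large with non-real stable eigenvalues. This persists on an open set and gives (S2). A small filtrating neighborhood of the class of $q$ gives (S1).

For any map in this open set, take $y\in W^u(\Sigma_2)\cap W^s(\Sigma_1)$. Its orbit lies in the class of $q$. By shadowing, $y$ is a limit of points of $W^u(q)$ whose backward orbits stay near a fixed compact set. This set consists of the orbit of $q$, a connection from $q$ to $p$, the set $\Sigma_2$, and the backward orbit of $y$. The point $y$ is isolated in that set and away from the closure of its forward orbit. So a small perturbation near $y$ makes $W^u(q)$ meet $W^s(\Sigma_1)$ along an orbit in $\Gamma$. This gives (S3).\qed

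\end{document}
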